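\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}

\title[The Hong--Ng extension theorem]{A short proof, and the sharp form, of the Hong--Ng extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong and Ng stated that, on a $Q$-cycle-connected rational homogeneous space $G/P$, every germ of biholomorphism respecting $Q$-cycles extends to a global biholomorphism. We give a short, self-contained proof. The global step is an elementary lemma: a sheaf on $G/(P\cap Q)$ that is pulled back from both $G/P$ and $G/Q$ is constant when $P$ and $Q$ generate $G$. We also show that the statement needs a correction: it holds if and only if the cycles separate the points of $G/P$. In the remaining cycle-connected cases we determine all cycle-respecting germs.
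\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex semisimple group, and let $P,Q$ be parabolic subgroups such that $P\cap Q$ is parabolic. Put $X=G/P$, with base point $o$. The $G$-translates of $C_0=Qo$ are called \emph{$Q$-cycles}, or simply \emph{cycles}. They are compact connected complex submanifolds of a common dimension $k$.

A locally biholomorphic map $f\colon U\to X$, with $U\subset X$ open, \emph{respects cycles} if, for every cycle $C$, it maps each connected component of $C\cap U$ into a cycle. By the identity theorem this is a local condition. These maps therefore form a sheaf of sets on $X$, which we denote by $\mathcal A$.

Incidence of points and cycles is given by
\begin{equation}\label{inc}
go\in hC_0\iff h^{-1}g\in QP .
\end{equation}
So the points joined to $o$ by a chain of $m$ cycles form the set $(PQ)^m o$. Thus $X$ is \emph{cycle-connected} (any two points are joined by a chain of cycles) if and only if $P$ and $Q$ generate $G$. Since every subgroup containing $P$ is parabolic, this means that no proper parabolic subgroup contains both $P$ and $Q$.

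The main theorem of Hong and Ng \cite[Theorem 1.1]{HN} asserts that, if $Q\ne G$ and $X$ is cycle-connected, then every cycle-respecting germ extends to a biholomorphism of $X$. In this generality the assertion is false, even for simple $G$.

\begin{example}
Let $G=SL_4(\mathbb C)$, and let $X$ be the variety of pairs $(a,\ell)$, where $\ell\subset\mathbb P^3$ is a line and $a\in\ell$. Let $Q$ be the stabilizer of a plane containing the base line. The cycles are the sets $\{(a,\ell):\ell\subset H\}$, where $H$ is a plane. Any two lines meet a common third line, and lines that meet are coplanar, so $X$ is cycle-connected.

Consider the chart $\mathbb C^4\times\mathbb C\subset X$ in which $(u,t)$ stands for the line $s\mapsto(s,\,u_1s+u_2,\,u_3s+u_4)$ together with its point $s=t$. The map $(u,t)\mapsto(u,e^t)$ is locally biholomorphic. It does not change $\ell$, so it respects cycles. It is not injective, so by the identity theorem none of its germs extends to a biholomorphism of $X$.
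\end{example}

In this example, distinct points lie on exactly the same cycles. We shall see that this is the only obstruction. Define
\[
P'=\{g\in G: QPg=QP\},\qquad Q'=\{g\in G: gQP=QP\}.
\]
These are subgroups containing $P$ and $Q$ respectively, so they are parabolic. The group $Q'$ is the stabilizer of $C_0$. Let $\varpi\colon X\to X'=G/P'$ be the projection. By \eqref{inc}, two points of $X$ lie on the same cycles if and only if they have the same image under $\varpi$. So $P=P'$ means that \emph{the cycles separate points}. In the language of \cite[\S2.1]{HN}, it means that $P$ is reduced mod $Q$. It is automatic if $P$ is maximal (Picard number one) and $C_0\neq X$.

\begin{theorem}
Suppose that $X=G/P$ is cycle-connected.
\begin{enumerate}
\item[(a)] If $P=P'$, then every cycle-respecting germ extends to a biholomorphism of $X$ that maps cycles onto cycles.
\item[(b)] In general, a germ of biholomorphism $f$ of $X$ respects cycles if and only if $\varpi\circ f=F\circ\varpi$ for some biholomorphism $F$ of $X'$ that maps $Q$-cycles of $X'$ onto $Q$-cycles.
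\item[(c)] If $P\ne P'$, then some cycle-respecting germ does not extend to a biholomorphism of $X$.
\end{enumerate}
\end{theorem}

By (c), part (a) is the assertion of Hong and Ng for every triple $(G,P,Q)$ for which that assertion is true. There is no restriction on the Picard number, and $X$ may be reducible.

\subsection*{Earlier work}
Hwang and Mok \cite{HM} proved the Cartan--Fubini extension theorem for minimal rational curves on Fano manifolds of Picard number one, by analytic continuation along the curves. Yamaguchi \cite{Y} proved rigidity of the standard differential systems on $G/P$, with explicit exceptions, using Tanaka prolongation and Kostant's computation of Lie algebra cohomology. More recently, Kleiner, M\"uller and Xie \cite[\S4]{KMX} treated fibration-preserving maps of complete flag manifolds of type $A$ by incidence geometry. Hong and Hwang \cite{HH} constructed local absolute parallelisms for nondegenerate double fibrations by a generalized Tanaka prolongation.

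For general $(G,P,Q)$, the only earlier proof of (a) that I know is that of \cite{HN}. It builds projective towers parametrizing chains of cycles (\S2.2 there) and extends the germ over the towers by induction (Proposition 3.2). To descend to $X$, it proves that the evaluation maps of high towers have connected fibres (Proposition 2.9). That step uses Stein factorization, Zariski's main theorem, and a case analysis showing that the open $P$-orbit in $X$ is simply connected (Lemma 2.8).

The error in \cite{HN} is in the final step, which treats $P\ne P'$. There $f$ is pushed down to $X'$ and extended to a map given by some $g\in G$, and it is inferred that $f=g$ on $X$. But $f$ is not determined by the map it induces on $X'$.

\subsection*{What is new}
We replace the whole global argument just described by Lemma~\ref{sheaf}, which uses only the big cell and the simple connectedness of $X$. We need no towers, no induction, no case analysis, and no knowledge of $\operatorname{Aut}(X)$. The counterexamples and the sharp formulation also appear to be new.

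The local idea, lifting a germ to $G/(P\cap Q)$ by its differential and using both projections, is that of \cite[Propositions 2.3 and 3.1]{HN} and has its origin in \cite{HM}. The sheaf $\mathcal A$ and the passage to $X'$ also come from \cite{HN}. We prove everything we need, and use no result from the papers cited above.

\section{Notation and standard facts}

Choose a maximal torus and a Borel subgroup with $T\subset B\subset P\cap Q$. Write $P=LR$, where $L\supset T$ is the Levi factor and $R\subset B$ is the unipotent radical. Let $N$ be the unipotent radical of the opposite parabolic subgroup. Then $L$ normalizes $N$, and $\mathfrak g=\mathfrak n\oplus\mathfrak p$. We use the following textbook facts (see \cite{A,B}).
\begin{itemize}
\item Parabolic subgroups are connected, and $X$ is compact and simply connected.
\item The map $\exp\colon\mathfrak n\to N$ is biholomorphic, and $n\mapsto no$ is an open embedding $N\to X$. Its image is the \emph{big cell}.
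\item There is $w\in G$ with $w^{-1}Nw\subset B\subset P$, namely a representative of the longest element of the Weyl group.
\end{itemize}

Put $Y=G/Q$ and $Z=G/(P\cap Q)$, with projections
\[
X\xleftarrow{\ p\ }Z\xrightarrow{\ q\ }Y .
\]
Both are holomorphic fibre bundles with compact connected fibres, and $(p,q)\colon Z\to X\times Y$ is injective. For $y=gQ$, the map $p$ sends $q^{-1}(y)$ biholomorphically onto the cycle $C_y=gC_0$.

We have $QP\subset Q'P'\subset Q'(QP)P'=QP$, and hence
\begin{equation}\label{red}
QP=Q'P=QP'=Q'P'.
\end{equation}
So replacing $Q$ by $Q'$, or $P$ by $P'$, does not change the groups $P'$ and $Q'$. Replacing $Q$ by $Q'$ does not change the cycles either.

All sheaves are sheaves of sets in the classical topology, and $u^*$ denotes inverse image under a continuous map $u$.

\section{Three lemmas}

The first lemma is the entire global part of the proof.

\begin{lemma}\label{sheaf}
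Suppose that $P$ and $Q$ generate $G$. Let $\mathcal E$ and $\mathcal E'$ be sheaves on $X$ and $Y$ such that $p^*\mathcal E\cong q^*\mathcal E'$. Then $\mathcal E$ is a constant sheaf. In particular, every germ of $\mathcal E$ extends to a global section.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the inverse image of $\mathcal E$ on $G$, and let $r_a(g)=ga$. The elements $a\in G$ with $r_a^*\mathcal F\cong\mathcal F$ form a subgroup. It contains $P$, because $\mathcal F$ is pulled back from $G/P$. It contains $Q$, because $\mathcal F$ is also isomorphic to a sheaf pulled back from $G/Q$. So this subgroup is $G$, and in particular $r_w^*\mathcal F\cong\mathcal F$.

Fix $g\in G$, and pull this isomorphism back along the map $N\to G$, $n\mapsto gn$. We obtain $j^*\mathcal E\cong i^*\mathcal E$, where
\[
i,j\colon N\to X,\qquad i(n)=gno,\qquad j(n)=gnwo .
\]
The map $j$ is constant, since $w^{-1}Nw\subset P$. The map $i$ is a homeomorphism onto an open neighbourhood of $go$. Hence $\mathcal E$ is constant on that neighbourhood. Thus $\mathcal E$ is locally constant, and it is constant because $X$ is connected and simply connected.
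\end{proof}

For the second lemma, consider the chart $\varepsilon\colon\mathfrak n\to X$ given by $\varepsilon(v)=\exp(v)o$. It identifies $T_oX$ with $\mathfrak n$.

\begin{lemma}\label{tangent}
Every cycle $C$ through $o$ contains $\varepsilon(T_oC)$. Consequently, two cycles that have the same tangent space at a common point are equal.
\end{lemma}

\begin{proof}
The root space decomposition gives $\mathfrak q=(\mathfrak q\cap\mathfrak n)\oplus(\mathfrak q\cap\mathfrak p)$. So $T_oC_0=\mathfrak q\cap\mathfrak n$, and $\varepsilon(T_oC_0)\subset Qo=C_0$. By \eqref{inc}, every cycle through $o$ is $aC_0$ for some $a\in P=LR$. Since $R\subset Q$, we may take $a\in L$. Then $a$ acts linearly in the chart, as $a\varepsilon(v)=\varepsilon(\Ad_a v)$. This gives the first claim.

For the second claim, translate the common point to $o$. The two cycles are compact connected $k$-dimensional submanifolds that share the $k$-dimensional piece $\varepsilon(T_oC)$. They coincide by the identity theorem.
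\end{proof}

Let $\mathcal S$ be the sheaf on $Z$ whose sections over an open set $W$ are the locally biholomorphic maps $W\to Z$ whose differentials preserve each of the distributions $\ker dp$ and $\ker dq$. This definition is symmetric in $P$ and $Q$.

\begin{lemma}\label{lift}
If $Q=Q'$, then $p^*\mathcal A\cong\mathcal S$.
\end{lemma}

\begin{proof}
Define a holomorphic map into the Grassmann bundle of $X$ by
\[
\tau\colon Z\to\Gr_k(TX),\qquad \tau(z)=dp(\ker d_zq)=T_{p(z)}C_{q(z)} .
\]
The plane $\tau(z)$ determines $p(z)$. By Lemma~\ref{tangent} it determines $C_{q(z)}$, and hence $q(z)$, since $Q=Q'$. So $\tau$ is injective. It is $G$-equivariant, so it has constant rank and is therefore an immersion. As $Z$ is compact, we may use $\tau$ to regard $Z$ as a closed complex submanifold of $\Gr_k(TX)$. Then $q^{-1}(y)$ is the set of tangent spaces of $C_y$.

A locally biholomorphic map $f\colon U\to X$ induces, by its differential, a holomorphic immersion $\hat f\colon p^{-1}(U)\to\Gr_k(TX)$ covering $f$. By our description of the fibres of $q$, the map $f$ respects cycles if and only if
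\begin{equation}\label{cond}
\hat f\ \text{takes values in }Z,\qquad\text{and}\qquad d(q\circ\hat f)\ \text{vanishes on }\ker dq .
\end{equation}
In that case $\hat f\in\mathcal S(p^{-1}(U))$. So $f\mapsto\hat f$ defines a morphism of sheaves $p^*\mathcal A\to\mathcal S$. We check that each stalk map $\mathcal A_{p(z)}\to\mathcal S_z$ is bijective.

It is injective because $p\circ\hat f=f\circ p$ and $p$ is open.

For surjectivity, let $\phi\in\mathcal S_z$. Since $\phi$ preserves $\ker dp$, we have $p\circ\phi=f\circ p$ near $z$, for some locally biholomorphic map $f$ on a connected open neighbourhood $U$ of $p(z)$. Since $\phi$ also preserves $\ker dq$, for $\zeta$ near $z$ we have
\[
df(\tau(\zeta))=dp\bigl(d\phi(\ker d_\zeta q)\bigr)=\tau(\phi(\zeta)).
\]
Thus $\hat f=\phi$ near $z$, and so \eqref{cond} holds near $z$. Now $p^{-1}(U)$ is connected and $Z$ is a closed complex submanifold of $\Gr_k(TX)$. The identity theorem gives the first condition in \eqref{cond} on all of $p^{-1}(U)$, and then the second. So $f\in\mathcal A(U)$, and its germ maps to $\phi$.
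\end{proof}

\section{Proof of the Theorem}

\begin{proof}[Proof of \textup{(a)}]
By \eqref{red} we may assume $Q=Q'$ as well as $P=P'$. Let $\mathcal B$ be the analogue of $\mathcal A$ on $Y$, obtained by exchanging $P$ and $Q$. Taking inverses shows that $\{g:gPQ=PQ\}=P'=P$, so Lemma~\ref{lift} also applies after this exchange. Therefore
\[
p^*\mathcal A\cong\mathcal S\cong q^*\mathcal B .
\]
By Lemma~\ref{sheaf}, every germ of $\mathcal A$ extends to a global section, that is, to a locally biholomorphic map $F\colon X\to X$ respecting cycles. Since $X$ is compact and connected, $F$ is a covering map. Since $X$ is simply connected, $F$ is a biholomorphism. It maps each cycle into a cycle, and hence onto it, as both are compact, connected and $k$-dimensional.
\end{proof}

This completes the proof of the extension theorem. Parts (b) and (c) describe what happens when the cycles do not separate points.

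\begin{proof}[Proof of \textup{(b)}]
Again assume $Q=Q'$. Since $QP=QP'$, the cycles of $X$ are exactly the preimages under $\varpi$ of the $Q$-cycles of $X'$. This proves the ``if'' direction. It also gives the inclusion $\subset$ in
\begin{equation}\label{ker}
\ker d_x\varpi=\bigcap_{\text{cycles }C\ni x}T_xC .
\end{equation}
For the other inclusion we may take $x=o$. Let $v\in\mathfrak n$ belong to the right side. By Lemma~\ref{tangent}, $\exp(tv)o$ lies on every cycle through $o$, for all $t\in\mathbb C$. By \eqref{inc}, this says that $QP\exp(tv)\subset QP$. Using both $t$ and $-t$, we get $\exp(tv)\in P'$. So $d_o\varpi(v)=0$, which proves \eqref{ker}.

Now let $f$ respect cycles, and let $x$ be any point of its domain. By \eqref{cond}, $\hat f$ restricts to an immersion $p^{-1}(x)\to p^{-1}(f(x))$. These manifolds are compact, connected and of equal dimension, so the immersion is surjective. Thus $d_xf$ maps the set of tangent spaces of cycles at $x$ onto the corresponding set at $f(x)$. By \eqref{ker}, $df$ preserves $\ker d\varpi$.

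It follows that $\varpi\circ f=f'\circ\varpi$ for a germ of biholomorphism $f'$ of $X'$. Because the cycles of $X$ are the preimages of those of $X'$, the germ $f'$ respects cycles. By \eqref{red}, part (a) applies to the pair $(P',Q)$, and it extends $f'$ to the required map $F$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
If $P\ne P'$, then $\varpi$ is a holomorphic fibre bundle whose fibre $P'/P$ is a flag variety of dimension $d\ge1$. A local trivialization and the big cell of the fibre give a connected open set $V\times\mathbb C^d\subset X$ on which $\varpi$ is the projection to $V\subset X'$. The map
\[
f(u,t_1,t_2,\dots,t_d)=(u,e^{t_1},t_2,\dots,t_d)
\]
is locally biholomorphic and satisfies $\varpi\circ f=\varpi$, so it respects cycles. By the identity theorem, a holomorphic map $X\to X$ extending one of its germs agrees with $f$ on all of $V\times\mathbb C^d$. Such a map is not injective.
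\end{proof}

\begin{thebibliography}{KMX}

\bibitem[A]{A} D.~N. Akhiezer, \emph{Lie Group Actions in Complex Analysis}, Aspects of Mathematics E27, Vieweg, 1995.

\bibitem[B]{B} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[HH]{HH} J. Hong and J.-M. Hwang, \emph{Generalized Tanaka prolongation and convergence of formal equivalence between embeddings}, arXiv:2408.15537.

\bibitem[HN]{HN} J. Hong and S.-C. Ng, \emph{Local holomorphic mappings respecting homogeneous subspaces on rational homogeneous spaces}, arXiv:1901.03469. All statements and numbering quoted here refer to the arXiv text of January 2019; I have not compared it with the journal version of 2021.

\bibitem[HM]{HM} J.-M. Hwang and N. Mok, \emph{Cartan--Fubini type extension of holomorphic maps for Fano manifolds of Picard number 1}, J. Math. Pures Appl. \textbf{80} (2001), 563--575.

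\bibitem[KMX]{KMX} B. Kleiner, S. M\"uller and X. Xie, \emph{Rigidity of flag manifolds}, arXiv:2201.01648.

\bibitem[Y]{Y} K. Yamaguchi, \emph{Differential systems associated with simple graded Lie algebras}, in: Progress in Differential Geometry, Adv. Stud. Pure Math. \textbf{22} (1993), 413--494.

\end{thebibliography}

\end{document}
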